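\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\W}[1]{\textsf{W[#1]}}
\newcommand{\CP}{\textsc{Colourful Partition}}
\newcommand{\CC}{\textsc{Colourful Components}}
\newcommand{\eps}{\varepsilon}
\newcommand{\problemdef}[3]{\begin{center}\fbox{\begin{minipage}{.95\textwidth}
\textsc{#1}\\[2pt]\begin{tabular}{r p{.8\textwidth}}
\textit{Instance:} & #2\\ \textit{Question:} & #3
\end{tabular}\end{minipage}}\end{center}}

\title{Finding $k$ Colourful Components in Graphs of Treewidth 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
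The \CP\ problem asks whether a vertex-coloured graph can be divided into at most $k$ connected parts, none of which contains a colour twice. Bulteau et al.\ gave a polynomial-time algorithm for $k=2$ on graphs of treewidth at most~$2$. They left open whether this extends to every fixed~$k$, and whether the problem is \FPT\ in~$k$ on these graphs. We settle both questions and determine the optimal exponent for every $k\geq5$. On $n$-vertex graphs of treewidth at most~$2$ the problem can be solved in $O(n^{k-1})$ time for every $k\geq2$, and in $O(n^{k-2+\eps})$ time for every $k\geq5$ and $\eps>0$. An $O(n^{k-2-\eps})$-time algorithm would refute the Strong Exponential Time Hypothesis. With $k$ as the parameter, the problem is \W2-hard for treewidth~$2$, and \W1-hard even for ladders and for fans in which no colour is used more than twice.
\end{abstract}

\section{Introduction}\label{s-intro}

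A basic task in comparative genomics is to sort the genes of several species into groups of common origin. In the model of Zheng et al.~\cite{ZSLS11}, genes are the vertices of a graph~$G$, edges record similarity, and a colouring $c$ records the species of each gene. The colouring need not be proper, and we call $(G,c)$ a \emph{coloured graph}. A group of genes should be connected in~$G$, and it should be \emph{colourful}, meaning that its vertices have pairwise distinct colours. A partition of $V(G)$ into connected colourful sets is a \emph{colourful partition}, and its \emph{size} is its number of parts. Adamaszek and Popa~\cite{AP15} proposed minimizing this size.

\problemdef{Colourful Partition}{A coloured graph $(G,c)$ and a positive integer $k$.}{Is there a colourful partition of $(G,c)$ with at most $k$ parts?}

When $k$ is fixed we write $k$-\CP. The related problem \CC\ asks whether every component can be made colourful by deleting at most a given number of edges. The \emph{colour-multiplicity} of $(G,c)$ is the largest number of vertices that share a colour.

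We study \CP\ on graphs of treewidth at most~$2$. The following example shows two difficulties that arise for these graphs.

\begin{example}\label{e-intro}
A tree on $n$ vertices has only $\binom{n-1}{k-1}$ partitions into $k$ connected sets, whereas $K_{2,n-2}$ has at least $2^{n-2}$ partitions into two connected sets. So the candidates cannot be listed. Next consider a \emph{fan}, that is, a path together with a \emph{hub} adjacent to all of its vertices. Let $k=3$ and suppose that the hub and the two ends of the path lie in three prescribed, distinct parts. Each remaining vertex can still lie in any of the three. So knowing one vertex of every part does not leave only binary choices.
\end{example}

\subsection{Known Results}\label{s-known}

The problem is well understood on trees, through the work of Bruckner et al.~\cite{BHKNTU12}, Dondi and Sikora~\cite{DS18}, Bulteau et al.~\cite{BDFJPV19}, and Chleb\'ikov\'a and Dallard~\cite{CD19}.

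\begin{theorem}[\cite{CD19}]
\CP\ can be solved in linear time on caterpillars, and is \NP-complete on trees of maximum degree~$3$ and colour-multiplicity~$2$.
\end{theorem}

\begin{theorem}[\cite{DS18}]\label{t-trees}
On trees, \CP\ is \FPT\ with parameter~$k$.
\end{theorem}

Our starting point is the following dichotomy of Bulteau, Dabrowski, Fertin, Johnson, Paulusma and Vialette.

\begin{theorem}[\cite{BDFJPV19}]\label{t-source}
$2$-\CP\ has a polynomial-time algorithm on graphs of treewidth at most~$2$, and is \NP-complete on graphs of path-width~$3$.
\end{theorem}

They expected the algorithm to extend to each fixed $k\geq3$, and they asked whether Theorem~\ref{t-trees} extends to treewidth~$2$. To our knowledge, neither question has been answered since.

They also proved that \CP\ is \NP-complete on planar graphs of maximum degree~$3$ with three colours, and asked for an analogue for \CC. Chleb\'ikov\'a and Dallard~\cite{CD19} obtained one with twelve colours, and one with five colours for maximum degree~$4$.

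\subsection{Our Aims and Results}\label{s-our}

We have two aims for graphs of treewidth at most~$2$:
\begin{enumerate}
\item to find the running time of $k$-\CP\ for fixed $k$ (Section~\ref{s-classical}); and
\item to decide whether \CP\ is \FPT\ with parameter $k$ (Section~\ref{s-param}).
\end{enumerate}

First, we solve $k$-\CP\ in $O(n^{k-1})$ time for every $k\geq2$ (Theorem~\ref{t-first}). This extends the dichotomy of Theorem~\ref{t-source} to all~$k\geq 2$ and gives linear time for $k=2$.

Second, we prove our main result: for every $k\geq5$ and $\eps>0$, the problem can be solved in $O(n^{k-2+\eps})$ time (Theorem~\ref{t-main}). The exponent $k-2$ cannot be lowered unless the Strong Exponential Time Hypothesis (SETH) fails (Theorem~\ref{t-seth}).

Third, we show that \CP\ is \W2-hard for treewidth~$2$ (Corollary~\ref{c-w2}). It remains \W1-hard on fans and on \emph{ladders}, that is, grids with two rows (Theorem~\ref{t-ladder}). Both classes are outerplanar and have path-width at most~$2$, and ladders are bipartite with maximum degree at most~$3$. All these lower bounds hold for colour-multiplicity~$2$.

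We also observe that a small change to a reduction in~\cite{BDFJPV19} lowers the twelve colours in the result of~\cite{CD19} to three (Theorem~\ref{t-three}).

The idea of expressing connectivity through \textsc{2-Satisfiability} is taken from the proof of Theorem~\ref{t-source}. To handle the difficulty in Example~\ref{e-intro}, we show that guessing $k-2$ nodes of a tree decomposition cuts the graph into regions that each meet at most two parts. We then locate these nodes gradually, shrinking the graph and the formula as we go. This last step is in the spirit of Eppstein's divide-and-conquer method for offline dynamic problems~\cite{Ep94}.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple, $n$ denotes the number of vertices of~$G$, and $[k]=\{1,\ldots,k\}$. Colours are given as integers in $[n]$. A vertex set is \emph{connected} if it is empty or induces a connected subgraph. For a set $F$ of pairs of vertices, $G+F$ is obtained by adding these pairs as edges. Unless stated otherwise, constants in $O$-notation may depend on $k$ and~$\eps$.

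A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $X_p\subseteq V(G)$ for each node~$p$, such that every edge of $G$ lies in a bag and the nodes whose bags contain any given vertex form a non-empty subtree. A graph has \emph{treewidth at most $2$} if it has a tree decomposition with bags of size at most~$3$. Such graphs have $O(n)$ edges, have no $K_4$ minor, and form a minor-closed class. The \emph{adhesion set} of an edge $pq$ of $T$ is $X_p\cap X_q$. We use two standard facts about a non-empty connected set~$A$. The nodes whose bags meet $A$ form a subtree, and $A$ meets the adhesion set of every edge of that subtree.

We call a tree decomposition \emph{tidy} if $T$ has at most $3n$ nodes and maximum degree at most~$3$, bags have size between $1$ and~$3$, and adhesion sets have size at most~$2$.

\begin{lemma}\label{l-tidy}
A tidy tree decomposition of a graph of treewidth at most $2$ can be found in linear time.
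\end{lemma}

\begin{proof}
Compute a decomposition with bags of size at most~$3$~\cite{Bo96}, and contract edges of $T$ until no bag contains an adjacent bag. Now there are at most $n$ nodes, and adhesion sets have size at most~$2$. For each node~$p$, assign every incident edge to a subset of $X_p$ of size $\min\{2,|X_p|\}$ that contains its adhesion set. There are at most three such subsets. If $r$ edges are assigned to~$Y$, attach to $p$ a path of $r$ new nodes with bag~$Y$, and move the end $p$ of each of these edges to its own new node. This adds two nodes for each edge of~$T$.
\end{proof}

The next lemma is a well-known property of graphs without a $K_4$ minor.

\begin{lemma}\label{l-cross}
Let $A$ and $B$ be disjoint connected sets in a graph of treewidth at most~$2$. Then no cycle contains vertices $a,b,a',b'$ in this cyclic order with $a,a'\in A$ and $b,b'\in B$.
\end{lemma}

\begin{proof}
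Suppose that $C$ is such a cycle. Enlarge $A$ and $B$ one neighbour at a time until they partition the component containing~$C$. Then $C$ consists of $2m\geq4$ paths lying alternately in $A$ and~$B$. Enlarge the $m$ paths in $A$ to a partition of $A$ into $m$ connected sets, do the same in~$B$, and contract each set. The resulting minor has a cycle $a_1b_1\cdots a_mb_m$, and both $\{a_1,\ldots,a_m\}$ and $\{b_1,\ldots,b_m\}$ are connected. So the cycle has a chord $a_ia_j$. Each side of this chord contains some $b_h$, so a second chord crosses it. This gives a subdivision of~$K_4$, a contradiction.
\end{proof}

We also need a standard way of dividing a tree, based on closure under least common ancestors (see, for example,~\cite{FLMS12}).

\begin{lemma}\label{l-cluster}
Let $T$ be a tree with $N$ nodes and maximum degree at most~$3$, and let $b$ be a positive integer. In linear time we can partition $T$ into at most $7b$ subtrees, called \emph{clusters}, such that each has at most $\max\{1,N/b\}$ nodes and is left by at most three edges.
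\end{lemma}

\begin{proof}
Root $T$ at a leaf. Repeatedly mark a lowest node whose remaining subtree has more than $N/b$ nodes, and set that subtree aside. This marks at most $b$ nodes, and deleting them leaves components with at most $N/b$ nodes. Now also mark all least common ancestors of marked nodes, so that at most $2b$ nodes are marked. The clusters are the single marked nodes and the at most $4b+1$ components left by deleting them. Such a component is left by at most one upward edge. It is also left by at most one downward edge, since otherwise it would contain the least common ancestor of two marked nodes.
\end{proof}

A \emph{$2$-formula} is a conjunction of clauses with at most two literals each; the empty clause is allowed. Its satisfiability can be tested in linear time~\cite{APT79}. The next lemma is the variable elimination of Davis and Putnam~\cite{DP60}.

\begin{lemma}\label{l-project}
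Let $\chi$ be a $2$-formula with $\nu$ variables and $O(\nu^2)$ clauses, and let $Y$ be a set of its variables. In $O(\nu^3)$ time we can find a $2$-formula on $Y$, without repeated clauses, whose satisfying assignments are exactly the restrictions to $Y$ of those of~$\chi$.
\end{lemma}

\begin{proof}
Keep the clauses in a table, omitting repetitions and tautologies. For each variable $z\notin Y$ in turn, replace the clauses containing $z$ or $\neg z$ by all their resolvents on~$z$. An assignment satisfies the new formula exactly when some value of $z$ extends it to satisfy the old one. Resolvents have at most two literals, and $z$ occurs in $O(\nu)$ clauses, so each step takes $O(\nu^2)$ time.
\end{proof}

If $uw$ is an edge of a $2$-connected graph, then in linear time we can order the vertices from $u$ to $w$ so that every other vertex has both an earlier and a later neighbour~\cite{ET76}. Such an order is called an \emph{$st$-numbering}.

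For the lower bounds we use the following facts, all of which can be found in~\cite{CFK15}. SETH implies that there is no $\delta>0$ for which the satisfiability of CNF formulas with $\nu$ variables and $m$ clauses can be decided in $2^{(1-\delta)\nu}(\nu+m)^{O(1)}$ time. \textsc{Set Cover} is \W2-hard when parameterized by the size of the cover. In \textsc{Multicoloured Independent Set} we are given an $N$-vertex graph partitioned into $\kappa$ independent sets, and we seek an independent set with one vertex from each. This problem is \W1-hard with parameter~$\kappa$. Under the Exponential Time Hypothesis (ETH) it has no $f(\kappa)N^{o(\kappa)}$-time algorithm for any computable~$f$.

\section{Classical Complexity}\label{s-classical}

We begin with the hardness results, and then give an algorithm that matches the first of them.

\subsection{Hardness Results}

\begin{lemma}\label{l-cover}
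Let $S_1,\ldots,S_m$ be non-empty sets with union $\Omega$, and let $\tau$ be the least number of them that cover~$\Omega$. In polynomial time we can construct a coloured bipartite graph with treewidth at most~$2$, colour-multiplicity~$2$ and $O(\sum_j|S_j|)$ vertices whose smallest colourful partition has size $\tau+2$.
\end{lemma}

\begin{proof}
Take three copies of every set, and then add the set $\{e\}$ for each element $e$ that lies in an even number of sets. This does not change~$\tau$. So we may assume that each element lies in an odd number of sets, and in at least three. We construct $(G,c)$ as follows.
\begin{itemize}
\item Create two vertices $s$ and $t$ with a common colour.
\item For each set $S_j$, create a vertex $a_j$ with a new colour and join it to~$s$.
\item For each $j$ and each $e\in S_j$, create vertices $p_{j,e}$ and $q_{j,e}$, and join $p_{j,e}$ to $a_j$, $t$ and~$q_{j,e}$.
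\item For each $e\in\Omega$, arrange the indices of the sets containing $e$ in a cyclic sequence $j_1,\ldots,j_r$. For each $i$ modulo~$r$, give $q_{j_i,e}$ and $p_{j_{i+1},e}$ a common new colour.
\end{itemize}
As $G-t$ is a tree, $G$ has treewidth at most~$2$. One side of a bipartition consists of $s$ and the vertices $p_{j,e}$. Let $\Gamma_j$ be the component of $G-\{s,t\}$ that contains~$a_j$, and note that it is colourful.

First let $J$ be the index set of a cover. Make $\Gamma_j$ a part for each $j\in J$, and start two more parts $A\ni s$ and $B\ni t$. Put all remaining vertices $a_j$ in~$A$. For each~$e$, deleting $J$ breaks the cyclic sequence of $e$ into linear sequences. Along each of these, put the pairs $\{p_{j,e},q_{j,e}\}$ alternately in $A$ and~$B$. Then $A$ and $B$ are connected and colourful, so we have a colourful partition of size $|J|+2$.

Conversely, take a colourful partition of size~$k$. The parts $A\ni s$ and $B\ni t$ are distinct, and every other part lies inside a single~$\Gamma_j$. Let $J$ be the set of these indices~$j$, so $|J|\leq k-2$. Suppose that $J$ does not cover some element~$e$. Then all vertices $p_{j_i,e}$ and $q_{j_i,e}$ lie in $A\cup B$. Now $q_{j_i,e}$ is in the same part as its only neighbour $p_{j_i,e}$, and in a different part from $p_{j_{i+1},e}$. So the vertices $p_{j_i,e}$ alternate between $A$ and $B$ around a cyclic sequence of odd length, a contradiction.
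\end{proof}

\begin{theorem}\label{t-seth}
Let $k\geq4$ and $\eps>0$. Unless SETH fails, $k$-\CP\ cannot be solved in $O(n^{k-2-\eps})$ time, even on bipartite graphs of treewidth at most~$2$ and colour-multiplicity~$2$.
\end{theorem}

\begin{proof}
We may assume that $\eps\leq1$. We use the variable-splitting argument of P\u{a}tra\c{s}cu and Williams~\cite{PW10}. Given a CNF formula with $\nu$ variables and $m\geq 1$ non-empty clauses, divide the variables into $k-2$ groups of size at most $\lceil\nu/(k-2)\rceil$. Let $\Omega$ consist of the groups and the clauses. For each group and each assignment to it, form the set consisting of that group and the clauses satisfied by the assignment. Then $\Omega$ can be covered by at most $k-2$ sets if and only if the formula is satisfiable. The graph of Lemma~\ref{l-cover} has $O(2^{\nu/(k-2)}m)$ vertices and can be written down in $2^{\nu/(k-2)}(\nu+m)^{O(1)}$ time. An $O(n^{k-2-\eps})$-time algorithm would therefore decide satisfiability in $2^{(1-\eps/(k-2))\nu}(\nu+m)^{O(1)}$ time.
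\end{proof}

The next result is independent of the rest of the paper. Its proof is the reduction that Bulteau et al.~\cite{BDFJPV19} gave for \CP, with one edge omitted from each gadget.

\begin{theorem}\label{t-three}
\CC\ is \NP-complete on triangle-free planar graphs of maximum degree~$3$ with three colours.
\end{theorem}

\begin{proof}
\textsc{Vertex Cover} is \NP-complete on cubic planar graphs $\Gamma$ given with a proper $3$-edge-colouring (see~\cite[Section~2 of the arXiv version]{BDFJPV19}). Take the colours from $\mathbb Z_3$. For each edge $e$ of colour~$i$, create a vertex $r_e$ of colour~$i$. For each vertex $v$ and each $i\in\mathbb Z_3$, create a path $v_i^0v_i^1v_i^2$ with colours $i,i+1,i+2$, and join $v_i^2$ to $r_e$, where $e$ is the edge of colour $i$ at~$v$. Finally add the edges $v_0^0v_1^0$ and $v_1^0v_2^0$. The resulting graph $G$ is a triangle-free subdivision of~$\Gamma$.

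A vertex cover $S$ gives a colourful partition of size $3|V(\Gamma)|+|S|$. For $v\notin S$ take the three paths. For $v\in S$ take $\{v_0^0,v_1^0,v_2^0\}$ and the three sets $\{v_i^1,v_i^2\}$, and add each $r_e$ to an adjacent set of the last kind.

Conversely, take a colourful partition of size~$k$. No part meets the gadgets of two vertices of~$\Gamma$, because the neighbours of $r_e$ share a colour. Charge each part to the vertex whose gadget it meets, and charge a part $\{r_e\}$ to an end of~$e$. Parts have at most three vertices and gadgets have nine. So every vertex is charged at least three times, and at least four times if one of its parts contains some~$r_e$. Hence $\Gamma$ has a vertex cover of size at most $k-3|V(\Gamma)|$.

As $G$ is triangle-free, all its colourful connected subgraphs are trees. Thus $G$ has a colourful partition of size at most $k$ if and only if its components can be made colourful by deleting at most $|E(G)|-|V(G)|+k$ edges.
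\end{proof}

\subsection{Two Parts}

From now until the end of Section~\ref{s-classical}, $k\geq2$ is fixed. A \emph{labelling} of $G$ is a map $\lambda:V(G)\to[k]$, and its \emph{classes} are the sets $\lambda^{-1}(i)$. It is \emph{connected} if all its classes are. A \emph{$\lambda$-path} is a path on which $\lambda$ is constant. Every vertex $v$ has Boolean variables $z_{v,1},\ldots,z_{v,k}$, and we identify $\lambda$ with the truth assignment in which $z_{v,i}$ is true exactly when $\lambda(v)=i$. We solve the following more general problem, which lends itself to recursion.

\problemdef{$k$-Constrained Partition}{A graph $G$ of treewidth at most $2$, distinct vertices $x$ and $y$, and a $2$-formula $\psi$ on the variables $z_{v,i}$ without repeated clauses.}{Is there a connected labelling $\lambda$ of $G$ with $\lambda(x)\neq\lambda(y)$ that satisfies $\psi$?}

For treewidth at most~$2$, $k$-\CP\ reduces to this problem in linear time. If no colour is repeated, we just count the components of~$G$. If some colour occurs more than $k$ times, the answer is no. Otherwise let $x$ and $y$ be two vertices of the same colour, and let $\psi$ consist of the $O(n)$ clauses $\neg z_{u,i}\vee\neg z_{v,i}$, where $i\in[k]$ and $u,v$ are distinct vertices of the same colour.

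We first describe partitions into two connected sets. A partition $(A,B)$ of the vertices of a digraph $D$ \emph{obeys} $D$ if no arc goes from $B$ to~$A$. The next lemma builds on Duffin's observation~\cite{Du65} that each edge of a two-terminal series-parallel network has a well-defined direction. The same partitions were studied from a polyhedral viewpoint by Grappe and Lacroix~\cite{GL18}.

\begin{lemma}\label{l-two}
Let $H$ be a graph of treewidth at most $2$ with distinct vertices $s$ and $t$ such that every component contains $s$ or~$t$. In linear time we can construct digraphs $D_1$ and $D_2$ on $V(H)$ with the following property. For every partition $(A,B)$ of $V(H)$ with $s\in A$ and $t\in B$, the sets $A$ and $B$ are both connected in $H$ if and only if $(A,B)$ obeys $D_1$ or~$D_2$.
\end{lemma}

\begin{proof}
If $H$ is disconnected, let $D_1=D_2$ contain every edge in both directions. So assume that $H$ is connected. There are blocks $H_1,\ldots,H_m$ and vertices $s=s_0,s_1,\ldots,s_m=t$ such that every $s$--$t$ path is a concatenation of $s_{i-1}$--$s_i$ paths in $H_i$, for $i=1,\ldots,m$. Both digraphs contain the edges of all other blocks in both directions. If $H_i$ is a single edge, both direct it from $s_{i-1}$ to~$s_i$.

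Otherwise $H_i$ is $2$-connected, and we find two internally disjoint paths $P_1$ and $P_2$ from $s_{i-1}$ to~$s_i$. They form a cycle~$C$. A \emph{bridge} is either a chord of~$C$, or a component of $H_i-V(C)$ together with its edges to~$C$. Its \emph{attachments} are its vertices on~$C$. Every bridge has exactly two attachments, as $H_i$ is $2$-connected and has no $K_4$ minor.

For $d\in\{1,2\}$, let $<_d$ order $V(C)$ as follows: first $s_{i-1}$, then the inner vertices of $P_d$ in path order, then those of $P_{3-d}$ in path order, and finally~$s_i$. In $D_d$, direct $P_1$ and $P_2$ from $s_{i-1}$ to~$s_i$. Direct each bridge with attachments $u<_dw$ so that each of its edges lies on a directed $u$--$w$ path in the bridge. For a chord this is immediate. Any other bridge becomes $2$-connected when the edge $uw$ is added, so we can follow an $st$-numbering from $u$ to~$w$. The whole construction takes linear time.

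First suppose that $(A,B)$ obeys $D_d$. Every vertex $v$ lies on a directed walk from $s$ to~$t$, and this walk never passes from $B$ to~$A$. So it joins $v$ to $s$ within $A$, or to $t$ within~$B$. Hence $A$ and $B$ are connected.

Now suppose that $A$ and $B$ are connected. Every edge between $A$ and $B$ lies on an $s$--$t$ path that runs first in $A$ and then in~$B$. So it belongs to a block $H_i$ with $s_0,\ldots,s_{i-1}\in A$ and $s_i,\ldots,s_m\in B$. In particular, all such edges belong to the same block~$H_i$. We are done if $H_i$ is a single edge, so assume that it is not. By Lemma~\ref{l-cross}, each of $P_1$ and $P_2$ runs first in $A$ and then in~$B$.

\medskip\noindent\textbf{Claim.} \emph{For some $d\in\{1,2\}$, no bridge has attachments $u<_dw$ with $u\in B$ and $w\in A$.}

\medskip\noindent
Suppose that there are such attachments $u,w$ for $d=1$, and $u',w'$ for $d=2$. Then $u$ and $w'$ are inner vertices of $P_1$, and $w$ and $u'$ are inner vertices of~$P_2$. As $w,w'\in A$ and $u,u'\in B$, the four vertices are distinct and occur on $C$ in the cyclic order $w',u,u',w$. So the two bridges cross and give a subdivision of~$K_4$, a contradiction.\hfill$\diamond$

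\medskip
Fix $d$ as in the claim, and suppose that $D_d$ has an arc from $b\in B$ to $a\in A$. This arc lies in $H_i$ but not on~$C$. So it lies on a directed $u$--$w$ path $Q$ in a bridge with attachments $u<_dw$. The set $B$ contains a path from $b$ to~$s_i$. This path stays in the block~$H_i$, so it contains $u$ or~$w$. In the same way, a path in $A$ from $a$ to $s_{i-1}$ contains $u$ or~$w$. By the claim, $u\in A$ and $w\in B$. Then $u,b,a,w$ occur in this order on the cycle formed by $Q$ and a $u$--$w$ path of~$C$, contradicting Lemma~\ref{l-cross}. Hence $(A,B)$ obeys~$D_d$.
\end{proof}

We will apply Lemma~\ref{l-two} to regions of a larger graph, so we must also record which boundary vertices a region connects. Let $R$ be a non-empty graph, let $S\subseteq V(R)$, and let $E^*$ be a set of pairs of vertices of $S$ such that $R+E^*$ has treewidth at most~$2$. A labelling of $R$ is \emph{simple} if it uses at most two labels, each of them occurs on~$S$, and it is a connected labelling of $R+E^*$. A \emph{template} consists of a $2$-formula $\phi$ on the variables of $V(R)$ and a graph $M$ with vertex set~$S$, such that:
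\begin{itemize}
\item[(T1)] every assignment that satisfies $\phi$ is a labelling of $R$;
\item[(T2)] if $\mu$ satisfies $\phi$, then $R$ has a $\mu$-path from every vertex to $S$, and a $\mu$-path between the ends of every edge of~$M$;
\item[(T3)] $R$ has pairwise disjoint connected sets $Y_v\ni v$, for $v\in S$, such that $Y_u$ and $Y_v$ are adjacent whenever $uv\in E(M)$.
\end{itemize}
The template \emph{fits} a labelling $\mu$ if $\mu$ satisfies $\phi$ and any two vertices of $S$ joined by a $\mu$-path of $R$ lie in the same component of~$M$.

\begin{lemma}\label{l-template}
Let $g=2^{|E^*|+1}k^{|S|}$. In $O(g|V(R)|)$ time we can construct at most $g$ templates, each with $O(|V(R)|)$ clauses, such that every simple labelling is fitted by one of them.
\end{lemma}

\begin{proof}
We consider every map $\sigma:S\to[k]$ that uses one or two labels, every $F\subseteq E^*$ and every $d\in\{1,2\}$. Put $H=R+F$. We either discard the choice, or define $\phi$ and two disjoint sets $A^*$ and~$B^*$.

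\medskip\noindent\textbf{Case 1.} \emph{$\sigma$ uses one label $\alpha$.}\\
Discard the choice if $H$ is disconnected. Otherwise let $\phi$ consist of unit clauses giving every vertex the label~$\alpha$ and no other, and put $A^*=V(R)$ and $B^*=\emptyset$.

\medskip\noindent\textbf{Case 2.} \emph{$\sigma$ uses two labels $\alpha<\beta$.}\\
Pick $s\in\sigma^{-1}(\alpha)$ and $t\in\sigma^{-1}(\beta)$, depending only on~$\sigma$. Discard the choice if some component of $H$ contains neither. Otherwise take the digraph $D_d$ of Lemma~\ref{l-two}, and let $\phi$ consist of the following clauses:
\begin{itemize}
\item $z_{v,\alpha}\vee z_{v,\beta}$, $\neg z_{v,\alpha}\vee\neg z_{v,\beta}$ and $\neg z_{v,i}$, for all $v\in V(R)$ and $i\notin\{\alpha,\beta\}$;
\item $z_{v,\sigma(v)}$, for all $v\in S$;
\item $\neg z_{u,\beta}\vee\neg z_{v,\alpha}$, for every arc of $D_d$ from $u$ to~$v$.
\end{itemize}
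Let $A^*$ be the set of vertices from which $\sigma^{-1}(\alpha)$ can be reached in~$D_d$, and let $B^*$ be the set of vertices that can be reached from $\sigma^{-1}(\beta)$. Every labelling that satisfies $\phi$ has value $\alpha$ on $A^*$ and value $\beta$ on~$B^*$. Discard the choice if these sets meet. If they do not, then both $(A^*,V(R)\setminus A^*)$ and $(V(R)\setminus B^*,B^*)$ obey $D_d$ and agree with~$\sigma$. By Lemma~\ref{l-two}, $A^*$ and $B^*$ are connected in~$H$.

\medskip
In both cases $S\subseteq A^*\cup B^*$. As all pairs in $F$ lie within~$S$, we have the following.
\begin{itemize}
\item[$(*)$] If a set $X$ is connected in $H$ and meets $S$, then every component of $R[X]$ meets~$S$.
\end{itemize}
By $(*)$, a search from $S$ in $R[A^*]$ and in $R[B^*]$ partitions $A^*$ and $B^*$ into sets $Y_v\ni v$, for $v\in S$, that are connected in~$R$. Let $uv$ be an edge of $M$ if $\sigma(u)=\sigma(v)$ and $Y_u$ is adjacent to $Y_v$ in~$R$. Then two vertices of $S$ lie in the same component of $M$ exactly when they lie in the same component of $R[A^*]$ or of $R[B^*]$.

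Properties (T1) and (T3) are immediate. If $\mu$ satisfies~$\phi$, then its non-empty classes meet $S$ and are connected in~$H$ (by Lemma~\ref{l-two} in Case~2). So $(*)$ gives the first half of (T2). The second half holds because $\mu$ is constant on $A^*$ and on~$B^*$.

It remains to fit a given simple labelling~$\mu$. Take $\sigma=\mu|_S$. If $\mu$ uses one label, then the choice $F=E^*$ works. Otherwise let $A$ and $B$ be the classes of $\alpha$ and~$\beta$, and choose $F\subseteq E^*$ \emph{minimal} such that $A$ and $B$ are connected in $H=R+F$. Choose $d$ such that $(A,B)$ obeys~$D_d$. This choice is not discarded, and $\mu$ satisfies~$\phi$.

Let $f$ be the number of pairs of $F$ that lie within~$A$. By minimality, $R[A]$ has exactly $f+1$ components. As $A^*\subseteq A$ is connected in~$H$, the graph $R[A^*]$ has at most $f+1$ components. By $(*)$, each component of $R[A]$ meets $S\cap A\subseteq A^*$, so it contains a component of $R[A^*]$. By counting, it contains exactly one. Hence vertices of $S$ in the same component of $R[A]$ are in the same component of $R[A^*]$, and thus of~$M$. The same argument applies to~$B$, so the template fits~$\mu$.
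\end{proof}

\subsection{Any Fixed Number of Parts}

Fix a tidy tree decomposition $T$ of~$G$. A set $U$ of nodes \emph{guards} a connected labelling if
\begin{itemize}
\item[(G1)] every non-empty class meets the bag of some node of $U$; and
\item[(G2)] for each component $K$ of $T-U$, at most two classes meet the union of the bags of~$K$.
\end{itemize}
Every superset of a guarding set also guards the labelling. The following lemma is the source of the exponent $k-2$.

\begin{lemma}\label{l-guard}
Given distinct vertices $x$ and $y$, we can find in linear time a set $Z_0$ of at most three nodes, whose bags cover $x$ and~$y$, with the following property. Every connected labelling $\lambda$ with $\lambda(x)\neq\lambda(y)$ is guarded by $Z_0\cup Z$ for some set $Z$ of at most $k-2$ nodes.
\end{lemma}

\begin{proof}
Put into $Z_0$ nodes $p$ and $q$ with $x\in X_p$ and $y\in X_q$. If $G$ is disconnected, also put into $Z_0$ a node $q'$ closest to $p$ whose bag contains a vertex $v$ outside the component of~$x$.

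Let $\lambda$ be as in the statement. For each label $i$ in use, let $T_i$ be the subtree of nodes whose bags meet $\lambda^{-1}(i)$. Adhesion sets have size at most~$2$, so every edge of $T$ lies in at most two of these subtrees. Once $T$ is rooted, the \emph{top} of $T_i$ is its node closest to the root. We use the following observation.
\begin{itemize}
\item[$(\dagger)$] A subtree $K$ that contains neither the root nor any top meets at most two of the $T_i$.
\end{itemize}
Indeed, every $T_i$ that meets $K$ contains the edge from the highest node of $K$ to its parent.

\medskip\noindent\textbf{Case 1.} \emph{$G$ is disconnected.}\\
Root $T$ at~$p$, which is then the top of $T_{\lambda(x)}$. The class of $v$ avoids the component of~$x$. So $\lambda(v)\neq\lambda(x)$, and $q'$ is the top of $T_{\lambda(v)}$. Let $Z$ consist of the tops of the at most $k-2$ other subtrees. Then $Z_0\cup Z$ contains the root and all tops. This gives (G1), and $(\dagger)$ gives~(G2).

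\medskip\noindent\textbf{Case 2.} \emph{$G$ is connected.}\\
Subtrees of adjacent classes intersect. So there are distinct labels $\lambda(x)=i_0,i_1,\ldots,i_m=\lambda(y)$, with $m\geq1$, such that the subtrees of consecutive labels intersect. Root $T$ at a node $\rho$ of $T_{i_0}\cap T_{i_1}$, and let $Z$ consist of the tops of the at most $k-2$ subtrees other than $T_{i_0}$ and~$T_{i_1}$.

For (G1), we need only consider $T_{i_1}$, since $p\in T_{i_0}$. If $m=1$, then $q\in T_{i_1}$. Otherwise $T_{i_1}$ contains both $\rho$ and a node of~$T_{i_2}$. So it contains the path between them, and hence the top of $T_{i_2}$, which is in~$Z$.

For (G2), let $K$ be a component of $T-(Z_0\cup Z)$. If $\rho\notin K$, then $(\dagger)$ applies. If $\rho\in K$, then $K$ contains the top of every subtree that it meets, so it meets only $T_{i_0}$ and~$T_{i_1}$.
\end{proof}

We now replace everything outside the bags of a guarding set by a $2$-formula and a few edges.

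\begin{lemma}\label{l-shrink}
Let $U$ be a non-empty set of nodes that is left by at most $3(k+1)$ edges of~$T$, and let $W$ be the union of its bags. In $O(n)$ time we can construct at most $(4k^2)^{3(k+1)}$ pairs $(G',\phi)$, where $G'$ is a graph of treewidth at most $2$ with vertex set~$W$ and $\phi$ is a $2$-formula with $O(n)$ clauses, such that the following hold.
\begin{itemize}
\item[(a)] For each pair, every assignment that satisfies $\phi$ makes exactly one of $z_{v,1},\ldots,z_{v,k}$ true for each $v\notin W$.
\item[(b)] For each pair, if a labelling $\lambda$ of $G$ satisfies $\phi$ and $\lambda|_W$ is a connected labelling of~$G'$, then $\lambda$ is a connected labelling of~$G$.
\item[(c)] If $U$ guards a connected labelling $\lambda$ of~$G$, then for some pair, $\lambda$ satisfies $\phi$ and $\lambda|_W$ is a connected labelling of~$G'$.
\end{itemize}
\end{lemma}

\begin{proof}
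Let $K$ be a component of $T-U$, joined to $U$ by $h_K\geq1$ edges. Let $V_K$ be the union of its bags, and put $R_K=G[V_K]$ and $S_K=V_K\cap W$. Then $S_K$ is the union of the adhesion sets of these $h_K$ edges. Let $E^*_K$ consist of those of these adhesion sets that have size~$2$. Each of them lies in a bag, so $G+E^*_K$ has treewidth at most~$2$, and so does its subgraph $R_K+E^*_K$. Every vertex outside $W$ lies in exactly one set $V_K$, and all its edges belong to~$R_K$.

Apply Lemma~\ref{l-template} to $R_K$, $S_K$ and $E^*_K$. It gives at most $2^{h_K+1}k^{2h_K}\leq(4k^2)^{h_K}$ templates. For every way of choosing one template $(\phi_K,M_K)$ for each~$K$, we output
\[
G'=G[W]+\bigcup_K E(M_K)\qquad\text{and}\qquad\phi=\bigwedge_K\phi_K .
\]
As $\sum_Kh_K\leq3(k+1)$, the number of pairs and the running time are as claimed. For $w\in W$, unite $\{w\}$ with the sets $Y_w$ given by (T3) for all $K$ with $w\in S_K$. These unions are connected and pairwise disjoint, and they show that $G'$ is a minor of~$G$. So $G'$ has treewidth at most~$2$.

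Statement (a) follows from (T1). For (b), property (T2) shows that $G$ has a $\lambda$-path from every vertex to~$W$, and that every $\lambda$-path of $G'$ can be expanded to a walk in $G$ on which $\lambda$ is constant.

For (c), we first check that $\lambda|_{V_K}$ is simple. It uses at most two labels by~(G2). A class that meets $V_K$ is connected and meets $W$ by~(G1), so it meets~$S_K$. Whenever a path of $G$ leaves $V_K$ and returns, the vertices in between occur in the bags of just one component of $T-K$. So the path leaves and returns through the two vertices of one adhesion set, and these form a pair in~$E^*_K$. Hence the intersection of each class with $V_K$ is connected in $R_K+E^*_K$.

We may therefore choose, for every~$K$, a template that fits $\lambda|_{V_K}$. Then $\lambda$ satisfies~$\phi$. Two vertices of $W$ with the same label are joined by a $\lambda$-path of~$G$. Cut this path at its vertices in~$W$. Each piece is an edge of $G[W]$, or a $\lambda$-path of some $R_K$ with both ends in~$S_K$. In the second case the ends are joined by a path of~$M_K$, which is a $\lambda$-path by~(T2). So $\lambda|_W$ is a connected labelling of~$G'$.
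\end{proof}

\begin{theorem}\label{t-first}
For every $k\geq2$, $k$-\CP\ can be solved in $O(n^{k-1})$ time on graphs of treewidth at most~$2$.
\end{theorem}

\begin{proof}
Form the instance $(G,x,y,\psi)$ of \textsc{$k$-Constrained Partition}, in which $\psi$ has $O(n)$ clauses. Compute a tidy tree decomposition and the set $Z_0$ of Lemma~\ref{l-guard}. For each of the $O(n^{k-2})$ sets $Z$ of at most $k-2$ nodes, put $U=Z_0\cup Z$. As $|U|\leq k+1$, Lemma~\ref{l-shrink} applies and $|W|\leq3(k+1)$. For every pair $(G',\phi)$ and every connected labelling $\lambda'$ of $G'$ with $\lambda'(x)\neq\lambda'(y)$, test in $O(n)$ time whether $\lambda'$ extends to an assignment that satisfies $\psi\wedge\phi$. There are $k^{O(k)}$ tests for each~$Z$.

If a test succeeds, then the assignment is a solution by Lemma~\ref{l-shrink}(a) and~(b). If a solution exists, then some test succeeds by Lemmas~\ref{l-guard} and~\ref{l-shrink}(c).
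\end{proof}

Adding $k-2$ isolated vertices to the hard instances of Theorem~\ref{t-source} completes the following dichotomy.

\begin{corollary}
For all fixed $k\geq2$ and $w\geq 1$, $k$-\CP\ on graphs of treewidth at most $w$ is polynomial-time solvable if $w\leq2$, and \NP-complete if $w\geq3$.
\end{corollary}

The algorithm of Theorem~\ref{t-first} spends linear time on each guess. To avoid this cost, we guess only the clusters that contain the nodes of~$Z$, and then recurse on a smaller graph. This works because the number of pairs in Lemma~\ref{l-shrink} does not depend on the size of~$U$.

\begin{theorem}\label{t-main}
For every $k\geq5$ and $\eps>0$, \textsc{$k$-Constrained Partition} can be solved in $O(n^{k-2+\eps})$ time. Hence so can $k$-\CP\ on graphs of treewidth at most~$2$.
\end{theorem}

\begin{proof}
Put
\[
\eta=k-2+\eps,\qquad \delta=9(k+1),\qquad \gamma=7^{k-2}(4k^2)^{3(k+1)},
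\]
and fix an integer $b>\delta$ with $\gamma\delta^{\eta}b^{-\eps}\leq\frac12$. Let $(G,x,y,\psi)$ be an instance. As $\psi$ has no repeated clauses, it has $O(n^2)$ of them. If $n\leq b$, we try all labellings. Otherwise we proceed as follows.
\begin{enumerate}
\item Compute a tidy tree decomposition~$T$, the set $Z_0$ of Lemma~\ref{l-guard}, and the clusters of Lemma~\ref{l-cluster}. There are at most $7b$ clusters, each with at most $3n/b$ nodes.
\item For every sequence of $k-2$ clusters, with repetition allowed, let $U$ be the union of these clusters and the clusters that meet~$Z_0$. This is a union of at most $k+1$ clusters, so at most $3(k+1)$ edges leave it. Apply Lemma~\ref{l-shrink} to~$U$. The set $W$ contains $x$ and~$y$, and $|W|\leq 3|U|\leq\delta n/b$.
\item For every resulting pair $(G',\phi)$, use Lemma~\ref{l-project} to restrict $\psi\wedge\phi$ to a $2$-formula $\psi'$ on the variables of~$W$. Solve $(G',x,y,\psi')$ recursively.
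\item Answer yes if and only if some recursive call does.
\end{enumerate}

First suppose that $\lambda$ is a solution of $(G,x,y,\psi)$. By Lemma~\ref{l-guard}, one of the sets $U$ contains a guarding set for~$\lambda$, and so guards~$\lambda$. For the pair given by Lemma~\ref{l-shrink}(c), the restriction $\lambda|_W$ is a solution of $(G',x,y,\psi')$.

Now suppose that $\lambda'$ is a solution of some $(G',x,y,\psi')$. By the definition of~$\psi'$, it extends to an assignment that satisfies $\psi\wedge\phi$. This assignment is a labelling of $G$ by Lemma~\ref{l-shrink}(a), and it is connected by Lemma~\ref{l-shrink}(b). It gives $x$ and $y$ different labels, so it is a solution of $(G,x,y,\psi)$.

It remains to bound the worst-case running time $\tau(n)$ on instances with at most $n$ vertices. There are at most $\gamma b^{k-2}$ recursive calls, and each is prepared in $O(n^3)$ time. So, for a constant $C$ that depends only on $k$ and~$\eps$,
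\[
\tau(n)\leq\gamma b^{k-2}\,\tau(\lfloor\delta n/b\rfloor)+Cn^3\qquad\text{for }n>b.
\]
Choose $C'\geq2C$ such that $\tau(n)\leq C'n^\eta$ for all $n\leq b$. As $k\geq5$, we have $\eta>3$. For $n>b$, induction now gives
\[
\tau(n)\leq\gamma\delta^\eta b^{-\eps}\,C'n^\eta+Cn^3\leq\tfrac12C'n^\eta+Cn^\eta\leq C'n^\eta.\qedhere
\]
\end{proof}

\section{Parameterized Complexity}\label{s-param}

Theorem~\ref{t-first} places \CP\ on graphs of treewidth at most $2$ in \textsf{XP}. On the other hand, Lemma~\ref{l-cover} is a parameterized reduction from \textsc{Set Cover}. So, unless $\FPT=\W2$, Theorem~\ref{t-trees} does not extend to these graphs.

\begin{corollary}\label{c-w2}
\CP\ is \W2-hard with parameter $k$ on bipartite graphs of treewidth at most~$2$ and colour-multiplicity~$2$.
\end{corollary}

The graphs in this reduction have large degrees and large $K_{2,r}$ minors. Our last result shows that excluding both does not restore tractability.

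\begin{theorem}\label{t-ladder}
\CP\ is \W1-hard with parameter $k$ on ladders of colour-multiplicity~$2$, and on fans of colour-multiplicity~$2$. Unless ETH fails, it cannot be solved on either class in $f(k)n^{o(k)}$ time for any computable function~$f$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Multicoloured Independent Set}. Let $\Gamma$ be partitioned into the independent sets $\{v_{i,1},\ldots,v_{i,m}\}$ for $i\in[\kappa]$; by duplicating vertices we may assume that they all have the same size. Put $k=2\kappa+1$. We construct a word whose letters are colours, from the following pieces.
\begin{itemize}
\item There are \emph{inner anchors} $P_1,Q_1,\ldots,P_\kappa,Q_\kappa$ and \emph{outer anchors} $O_0,\ldots,O_\kappa$. Each anchor is a concatenation of $k^2$ words, called \emph{segments}. For every two segments of different anchors that are not both outer, we create a new letter and put it once in each of the two segments.
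\item Every edge of $\Gamma$ is a letter. The word $E_{i,j}$ lists the edges incident with $v_{i,j}$.
\item For each $i\in[\kappa]$ there are new letters $a^i_0,\ldots,a^i_m$, $b^i_1,\ldots,b^i_m$ and $d^i_1,\ldots,d^i_m$. We put
\begin{align*}
L_i&=a^i_1b^i_1\;a^i_2b^i_2\cdots a^i_mb^i_m,\\
M_i&=M_{i,1}\cdots M_{i,m},\quad\text{where } M_{i,j}=b^i_j\,E_{i,j}\,d^i_j,\\
R_i&=d^i_1a^i_0\;d^i_2a^i_1\cdots d^i_ma^i_{m-1}.
\end{align*}
\end{itemize}
Let $\Pi$ be a path coloured from left to right by the word
\[
a^1_0a^1_m\cdots a^\kappa_0a^\kappa_m\;\;O_0\;\;(L_1P_1M_1Q_1R_1O_1)\cdots(L_\kappa P_\kappa M_\kappa Q_\kappa R_\kappa O_\kappa),
\]
in which every letter occurs exactly twice. We identify each piece with its subpath of~$\Pi$, and call the piece before $O_0$ the \emph{prefix}. Extend $\Pi$ to a fan by adding a hub, or to a ladder by adding a second row. Give every added vertex its own new colour, and call the result $(G,c)$. The construction takes polynomial time and $k=O(\kappa)$. So it suffices to show that $\Gamma$ is a yes-instance if and only if $(G,c)$ has a colourful partition of size at most~$k$.

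First suppose that $\{v_{i,j(i)}\mid i\in[\kappa]\}$ is independent. Fix~$i$, write $j=j(i)$, and omit the superscript~$i$. Let $I_i$ be the subpath of $\Pi$ that starts at the letter $a_j$ of $L_i$ and stops just before $M_{i,j}$. Let $J_i$ start just after $M_{i,j}$ and stop at the letter $a_{j-1}$ of~$R_i$. Let $V_0$ be the set of vertices in none of these $2\kappa$ subpaths. It contains the hub or the second row, so it is connected. The letters $a$, $b$ and $d$ for this $i$ are distributed as follows:
\[
\begin{array}{c|lll}
I_i & a_j,\ldots,a_m & b_1,\ldots,b_m & d_1,\ldots,d_{j-1}\\
J_i & a_0,\ldots,a_{j-1} & b_{j+1},\ldots,b_m & d_1,\ldots,d_m\\
V_0 & a_0,\ldots,a_m & b_1,\ldots,b_j & d_j,\ldots,d_m
\end{array}
\]
So none of them is repeated within a part. Each $I_i$ and each $J_i$ contains a single anchor, and $V_0$ contains only outer anchors, so no anchor letter is repeated. No edge letter occurs twice in one~$M_i$, as $\{v_{i,1},\ldots,v_{i,m}\}$ is independent. No edge letter occurs twice in~$V_0$, as the vertices $v_{i,j(i)}$ are independent. Hence we have a colourful partition of size~$k$.

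Now suppose that $(G,c)$ has a colourful partition of size at most~$k$. The path $\Pi$ lies on a cycle of~$G$. So by Lemma~\ref{l-cross}, for each ordered pair $(A,B)$ of distinct parts, at most one edge of $\Pi$ has its left end in $A$ and its right end in~$B$. Thus fewer than $k^2$ edges of $\Pi$ join different parts, and every anchor has a segment that lies within one part. Fix such a segment for each anchor and call it the \emph{core}. The core of an inner anchor shares a colour with every other core. Hence the cores of the anchors $P_i$ and $Q_i$ lie in $2\kappa$ distinct parts $I_i$ and~$J_i$, respectively, and all outer cores lie in the one remaining part~$V_0$.

\medskip\noindent\textbf{Claim.} \emph{The parts $I_i$ and $J_i$ are subpaths of $\Pi$ between the cores of $O_{i-1}$ and~$O_i$.}

\medskip\noindent
The part $V_0$ contains a path between these two cores. In the fan this path uses the hub, since it avoids the core of~$P_i$. In the ladder it meets every rung between the two cores, so neither $I_i$ nor $J_i$ contains both ends of such a rung. In either case, a path in $I_i$ or $J_i$ that starts in the corresponding core can neither leave $\Pi$ nor pass an outer core.\hfill$\diamond$

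\medskip
By the claim, the prefix lies in~$V_0$, and
\[
L_i\subseteq V_0\cup I_i,\qquad M_i\subseteq V_0\cup I_i\cup J_i,\qquad R_i\subseteq V_0\cup J_i.
\]
Fix $i$ and again omit the superscript. As $a_m$ occurs in the prefix, its occurrence in $L_i$ belongs to~$I_i$. Let $j=j(i)\geq 1$ be least such that the letter $a_j$ of $L_i$ belongs to~$I_i$. Then $I_i$ also contains the letter $b_j$ of~$L_i$. So it does not contain the first vertex of $M_{i,j}$, and therefore it ends before~$M_{i,j}$.

The first occurrence of $a_{j-1}$ is in the prefix or in~$L_i$, and by the choice of $j$ it belongs to~$V_0$. So its occurrence in $R_i$ belongs to~$J_i$, and hence so does the preceding letter~$d_j$. Thus $J_i$ does not contain the last vertex of $M_{i,j}$, and therefore it starts after~$M_{i,j}$.

We conclude that $M_{i,j(i)}\subseteq V_0$ for every~$i$. As $V_0$ is colourful, no two of the words $E_{i,j(i)}$ share a letter. So the vertices $v_{i,j(i)}$ form an independent set.
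\end{proof}

\section{Conclusions}\label{s-con}

On graphs of treewidth at most~$2$, $k$-\CP\ is polynomial-time solvable for every~$k$, and under SETH the infimum of the achievable exponents is $k-2$ for every $k\geq5$. For $k=2$ our algorithm is linear. A gap remains for $k=3$ and $k=4$, where our bound is $O(n^{k-1})$: for these values the cost of Lemma~\ref{l-project} dominates the recursion. Is the exponent $k-2$ achievable there too?

For outerplanar graphs, Theorems~\ref{t-first} and~\ref{t-ladder} show that the exponent is linear in $k$ under ETH, but the reduction behind Theorem~\ref{t-seth} does not apply. We ask whether these graphs admit an $f(k)n^{\alpha k+O(1)}$-time algorithm for some $\alpha<1$.

\begin{thebibliography}{99}

\bibitem{AP15} A.~Adamaszek and A.~Popa. Algorithmic and hardness results for the colorful components problems. \emph{Algorithmica} 73, 2015.

\bibitem{APT79} B.~Aspvall, M.\,F.~Plass and R.\,E.~Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. \emph{Information Processing Letters} 8, 1979.

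\bibitem{Bo96} H.\,L.~Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM Journal on Computing} 25, 1996.

\bibitem{BHKNTU12} S.~Bruckner, F.~H\"uffner, C.~Komusiewicz, R.~Niedermeier, S.~Thiel and J.~Uhlmann. Partitioning into colorful components by minimum edge deletions. \emph{Proc.\ CPM 2012}.

\bibitem{BDFJPV19} L.~Bulteau, K.\,K.~Dabrowski, G.~Fertin, M.~Johnson, D.~Paulusma and S.~Vialette. Finding a small number of colourful components. \emph{Proc.\ CPM 2019}, LIPIcs 128, 20:1--20:14. arXiv:1808.03561.

\bibitem{CD19} J.~Chleb\'ikov\'a and C.~Dallard. Colourful components in $k$-caterpillars and planar graphs. arXiv:1902.11191. Preliminary version in \emph{Proc.\ IWOCA 2019}.

\bibitem{CFK15} M.~Cygan, F.\,V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

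\bibitem{DP60} M.~Davis and H.~Putnam. A computing procedure for quantification theory. \emph{Journal of the ACM} 7, 1960.

\bibitem{DS18} R.~Dondi and F.~Sikora. Parameterized complexity and approximation issues for the colorful components problems. \emph{Theoretical Computer Science} 739, 2018.

\bibitem{Du65} R.\,J.~Duffin. Topology of series-parallel networks. \emph{Journal of Mathematical Analysis and Applications} 10, 1965.

\bibitem{Ep94} D.~Eppstein. Offline algorithms for dynamic minimum spanning tree problems. \emph{Journal of Algorithms} 17, 1994.

\bibitem{ET76} S.~Even and R.\,E.~Tarjan. Computing an $st$-numbering. \emph{Theoretical Computer Science} 2, 1976.

\bibitem{FLMS12} F.\,V.~Fomin, D.~Lokshtanov, N.~Misra and S.~Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. \emph{Proc.\ FOCS 2012}.

\bibitem{GL18} R.~Grappe and M.~Lacroix. The $st$-bond polytope on series-parallel graphs. \emph{RAIRO Operations Research} 52(3), 923--934, 2018.

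\bibitem{PW10} M.~P\u{a}tra\c{s}cu and R.~Williams. On the possibility of faster SAT algorithms. \emph{Proc.\ SODA 2010}.

\bibitem{ZSLS11} C.~Zheng, K.~Swenson, E.~Lyons and D.~Sankoff. OMG! Orthologs in multiple genomes: competing graph-theoretical formulations. \emph{Proc.\ WABI 2011}.

\end{thebibliography}

\end{document}
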